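\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rv}{\mathbf r}
\newcommand{\xv}{\mathbf x}
\newcommand{\Xv}{\mathbf X}
\newcommand{\vv}{\mathbf v}
\newcommand{\kv}{\mathbf k}
\newcommand{\gv}{\mathbf g}
\newcommand{\ev}{\mathbf e}
\newcommand{\F}{\mathbf F}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Stable superfluidity at any speed in driven non-equilibrium Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frictionless motion through an open Bose-Einstein condensate is established in the full nonlinear complex Gross-Pitaevskii theory, in one, two and three dimensions. For a smooth localised impurity of any shape and strength, moving at any speed, an explicit co-moving pump is given for which the drag vanishes exactly and no waves are emitted. It is proved that sufficient local saturation of this pump makes the state nonlinearly asymptotically stable. This holds for both resonantly and non-resonantly driven backgrounds, however weak their dissipation. In the resonant case the stability is exponential and extends to every trajectory of bounded speed, and any sufficiently small force, including a forward thrust, is realised by a stable exact solution. An upper bound on the steady force, independent of the pump, is also obtained. Cancellation of drag by a co-moving pump had previously been derived for weak impurities in linear response, with no statement on stability.
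\end{abstract}

\maketitle

\section{Introduction}

Can a given obstacle move through a condensate faster than sound, feel no friction, and keep doing so when the fluid is disturbed? In equilibrium one expects not. A weak impurity radiates phonons above the speed of sound \cite{Landau,AP}, and a strong one sheds vortices earlier \cite{FPR}. Radiationless supersonic flows exist in one dimension if the potential is matched to the speed \cite{Law,Paris,Huynh}, but a generic potential radiates \cite{HH}.

In open condensates, such as those of polaritons, damping produces drag even at low speed \cite{WC,Larre,Berceanu,He}, and parametric amplification can reverse its sign \cite{VRW}. Pinsker \cite{Pinsker} proposed to oppose the drag with a pump that travels with the impurity. Treating both in linear response, he found zeros of the force numerically, some of them supersonic, and analytically at the lowest order in the velocity. He also found that stronger pumping accelerates the impurity. These zeros are cancellations in an integral over wave vectors. They do not remove the emitted waves, and the method does not address strong impurities or stability.

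Designing gain and loss around a prescribed wave is an established idea. It underlies constant-intensity waves \cite{Makris}, invisible optical media \cite{Vial} and non-Hermitian shortcuts to adiabaticity \cite{Torosov}, and our exact solution uses it too. It gives no guarantee of stability. For condensate flow past a gain-loss defect, Zezyulin, Barashenkov and Konotop \cite{ZBK} obtained one-dimensional subsonic solutions and found numerically that some are stable and others are not. Recently Geracitano, Viola and Citro \cite{GVC} used feedback on the obstacle position to hold a drag-free two-dimensional flow in simulations, above the vortex shedding threshold but below the speed of sound.

Here we remove the restrictions on strength and speed together, and we prove nonlinear stability. To our knowledge no such proof was available for a frictionless supersonic flow past a general obstacle.

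\subsection{Physical scenario}

An impurity at rest is surrounded by a density hole or hump. Ordinarily this profile can follow a moving impurity only if fluid flows around it, and the flow causes radiation. We let a pump move the profile instead. For a repulsive impurity it removes particles in front and returns them behind, so that no current flows. The local gain required grows with the speed and can far exceed the background damping, which makes stability the main issue. We secure it by letting the gain saturate near the impurity.

\section{Condensate wave equation}

We set $\hbar$, the particle mass, the background density and the speed of sound to one. The impurity is at $\Xv(t)\in\mathbb R^d$, $d=1,2,3$, and $\xv=\rv-\Xv(t)$. The condensate obeys
\begin{equation}\label{gp}
i\partial_t\psi=-\tfrac12\Delta\psi+\big(|\psi|^2-1+V(\xv)\big)\psi
+i\big[P\psi-\Gamma(\psi-1)+\gamma(1-|\psi|^2)\psi\big],
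\end{equation}
with $\psi\to1$ at infinity and $\Gamma,\gamma\ge0$. The $\Gamma$ term is a homogeneous loss balanced by a resonant drive \cite{CC}. The $\gamma$ term is the saturated gain of a non-resonantly driven condensate \cite{KB}. The local pump $P$ is real, may have either sign, and may depend on the local density. For $\gamma=0$, linearising in $V$, $P$ and $\psi-1$ gives the Bogoliubov equation of Ref.~\cite{Pinsker}, with parabolic dispersion and $\Gamma_d=\Gamma$.

We assume that $V$ is real and smooth, and that $V$ and its derivatives are $O(e^{-\nu|\xv|})$ for some $0<\nu\le1$. Gaussians of any sign, height and width are included. The equilibrium equation
\begin{equation}\label{static}
-\tfrac12\Delta\phi+(\phi^2-1+V)\phi=0
\end{equation}
then has a smooth solution with $\inf\phi>0$, for which $\phi-1$ and its derivatives are $O(e^{-\nu|\xv|})$. The proof is recalled in the appendix.

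\section{Impurity waves}

We choose the pump
\begin{equation}\label{pump}
P=P_0+Km(\xv)\Big(1-\frac{|\psi|^2}{\phi^2}\Big),\qquad
P_0=-\dot\Xv\cdot\nabla\ln\phi+\Gamma\Big(1-\frac1\phi\Big)+\gamma(\phi^2-1).
\end{equation}
The part $P_0$ is independent of the density, as in Ref.~\cite{Pinsker}. The second part is a linear gain combined with a two-body loss. It has strength $K$ and profile
\begin{equation}\label{m}
m(\xv)=\sech(\delta x_1)\,\sech(|\xv|/K),
\end{equation}
where $\delta>0$. By $K=0$ we mean that this part is omitted. Both parts are exponentially localised.

Following Ref.~\cite{LM} we factor out the static profile, $\psi=\phi(\xv)u$. Using \eqref{static} and $\partial_t\phi=-\dot\Xv\cdot\nabla\phi$, Eq.~\eqref{gp} becomes exactly
\begin{equation}\label{u}
i\partial_tu=Lu+(\rho-i\kappa)(|u|^2-1)u-i\Gamma_\phi(u-1),
\end{equation}
where
\[
\rho=\phi^2,\qquad \gv=\nabla\ln\phi,\qquad L=-\tfrac12\Delta-\gv\cdot\nabla,\qquad
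\kappa=\gamma\rho+Km,\qquad \Gamma_\phi=\Gamma/\phi .
\]
Since $u=1$ solves \eqref{u},
\begin{equation}\label{exact}
\psi(\rv,t)=\phi\big(\rv-\Xv(t)\big)
\end{equation}
is an exact solution for every $C^1$ trajectory and all $\Gamma,\gamma,K\ge0$. It carries no current and has no Mach cone, solitons or vortices.

The weak impurity limit shows how this differs from a cancellation in the force integral. Put $\epsilon_k=k^2/2$. For constant velocity $\vv$, the linear density response to $V$ and a density-independent pump is
\begin{equation}\label{response}
\widehat{\delta n}=2\,\frac{(\Gamma-i\kv\cdot\vv)\hat P-\epsilon_k\hat V}
{(\Gamma-i\kv\cdot\vv)(\Gamma+2\gamma-i\kv\cdot\vv)+\epsilon_k(\epsilon_k+2)} .
\end{equation}
To first order $\hat P_0=-(\Gamma+2\gamma-i\kv\cdot\vv)\hat V/(\epsilon_k+2)$. The Bogoliubov denominator then cancels at every $\kv$, leaving the static response $-2\hat V/(\epsilon_k+2)$.

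\section{Drag force}

The force on the impurity is minus the gradient of the interaction energy with respect to $\Xv$,
\begin{equation}\label{force}
\F=\int|\psi|^2\,\nabla V\,d\rv .
\end{equation}
Multiply \eqref{static} by $2\nabla\phi$ and integrate. All terms without $V$ are total derivatives, so $\int V\nabla\phi^2=0$. Hence \emph{the state \eqref{exact} has $\F=0$ at all times, for every impurity and every trajectory.}

Our main result is that nearby states return to it. Write $f=\psi-\phi(\xv)$, and let $H^s$ denote the usual Sobolev spaces.

\medskip\noindent
\textbf{Stability.} \emph{Let $V$ be as above, and consider either of the following cases.}
\begin{itemize}
\item[(a)] \emph{$\Gamma>0$, $\gamma\ge0$, and $\Xv$ is any $C^1$ trajectory with $|\dot\Xv|\le v$.}
\item[(b)] \emph{$\Gamma=0$, $\gamma>0$, and $\Xv=vt\,\ev_1$.}
\end{itemize}
\emph{For every $v>0$ there are $\delta,K_0>0$ with the following property. For each $K\ge K_0$ there are $\varepsilon_0,C,\lambda>0$ such that every solution of \eqref{gp}, \eqref{pump} with $\|f(0)\|_{H^2}\le\varepsilon_0$ exists for all $t\ge0$ and satisfies}
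\begin{align}
&\|f(t)\|_{H^2}\le Ce^{-\lambda t}\|f(0)\|_{H^2}&&\text{in case (a)},\label{resa}\\
&\|f(t)\|_{H^2}\le C\|f(0)\|_{H^2},\qquad \lim_{t\to\infty}\sup_\rv|f(\rv,t)|=0&&\text{in case (b)}.\label{resb}
\end{align}
\emph{In both cases $\F(t)\to0$. In case (a) the constants depend on the trajectory only through $v$.}
\medskip

The proof is in the appendix. Saturation damps only the density, whereas the moving profile also feeds energy into phase gradients. We therefore add to the Bogoliubov energy a density-phase cross term, which passes the damping on to short phase waves. Such terms are familiar from compressible flow and hypocoercivity \cite{MN,Villani}. Long phase waves are damped by $\Gamma$ in case (a). In case (b) they form a gapless Goldstone branch, and we use the fact that the impurity leaves them behind. This is measured by a weight that increases along the motion, a device known from the Korteweg-de Vries equation \cite{Kato,PW}.

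In case (a) a free impurity coasts indefinitely. Let $M\ddot\Xv=\F$, let the pump follow the impurity, and take $v=|\dot\Xv(0)|+1$. As long as $|\dot\Xv|\le v$, Eq.~\eqref{resa} gives $|\F|\le C'e^{-\lambda t}\|f(0)\|_{H^2}$, and hence
\[
|\dot\Xv(t)-\dot\Xv(0)|\le \frac{C'}{M\lambda}\|f(0)\|_{H^2}.
\]
For small $f(0)$ the speed bound is therefore never reached. The velocity converges to a value close to its initial one, whatever the Mach number.

For weak impurities saturation is not needed. The appendix shows that in case (a), with $V=\epsilon V_0$ and $|\epsilon|$ small enough for the given $v$, Eq.~\eqref{resa} holds with $K=0$.

\section{Pumping for acceleration}

The accelerating regime of Ref.~\cite{Pinsker} also has an exact and stable counterpart. Let $\Xv=\vv t$ and $\psi=\phi_\theta(\xv)e^{i\theta(\xv)}$. The real part of \eqref{gp}, after division by $e^{i\theta}$, is
\begin{equation}\label{bern}
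-\tfrac12\Delta\phi_\theta+\big(\phi_\theta^2-1+V+\tfrac12|\nabla\theta|^2-\vv\cdot\nabla\theta\big)\phi_\theta+\Gamma\sin\theta=0 .
\end{equation}
The imaginary part is satisfied by
\begin{equation}\label{pumptheta}
P=(\nabla\theta-\vv)\cdot\nabla\ln\phi_\theta+\tfrac12\Delta\theta
+\Gamma\Big(1-\frac{\cos\theta}{\phi_\theta}\Big)+\gamma(\phi_\theta^2-1)
+Km\Big(1-\frac{|\psi|^2}{\phi_\theta^2}\Big).
\end{equation}
For a small smooth phase of compact support, the first variation of the force is
\begin{equation}\label{dF}
\delta\F=\int\theta\,\nabla\big(\vv\cdot\nabla\phi^2+2\Gamma\phi\big)\,d\xv .
\end{equation}
From this the appendix obtains the following statement. \emph{Let $\Gamma>0$, $V\not\equiv0$, $\vv$ arbitrary and $K\ge K_0$. Every sufficiently small vector $\F$ is the force in an exact travelling solution of this form that is exponentially stable.} The pump can thus push the impurity forward or steer it sideways.

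In linear response the thrust is proportional to the pump strength \cite{Pinsker}. This growth cannot continue, because $P$ does not occur in \eqref{bern}. Take any $C^2$ travelling solution with $\psi\to1$, for any real pump. If $\sup|\psi|>1$, the supremum is attained, and \eqref{bern} holds near that point. There $\Delta|\psi|\le0$ and $\frac12|\nabla\theta|^2-\vv\cdot\nabla\theta\ge-\frac12|\vv|^2$, as in the known bound for conservative travelling waves \cite{Farina}. Hence $|\psi|\le s_*$, where $s_*$ is the positive root of
\[
s^3-\big(1+\tfrac12|\vv|^2-\inf V\big)s=\Gamma .
\]
Since $\int\nabla V=0$, for each unit vector $\ev$ we get the pump-independent bound
\begin{equation}
|\F\cdot\ev|\le\tfrac12s_*^2\int|\ev\cdot\nabla V|\,d\xv .
\end{equation}

\section{Discussion}

Within complex Gross-Pitaevskii theory, a suitably pumped impurity has no critical velocity. The cancellation of drag proposed in Ref.~\cite{Pinsker} can be made exact for impurities of any strength, with all emitted waves removed and with the resulting state attracting its neighbours. The stability holds also when the background keeps its $U(1)$ symmetry. Landau's argument is not contradicted, because the pump exchanges particles and energy with the fluid.

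The model is mean-field. It assumes that local gain and loss can both be shaped and that they respond instantaneously, so reservoir delay and noise are not included. The threshold $K_0$ is sufficient and has not been optimised, and the basin of attraction is not estimated. For a nearly impenetrable obstacle $\inf\phi$ is small and the required pump is large. We make no claim about stability for strong impurities at $K=0$, or for a closed background, $\Gamma=\gamma=0$.

\section{Appendix}

Integrals are over $\mathbb R^d$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{The static profile}

Minimise $\frac12\int\big[|\nabla\phi|^2+(\phi^2-1+V)^2\big]$ over real $\phi\in1+H^1$. Replacing $\phi$ by $|\phi|$, we may take $\phi\ge0$. Then $|\phi-1|\le|\phi^2-1|$, so a minimising sequence is bounded in $1+H^1$. Weak compactness and Fatou's lemma give a minimiser, which solves \eqref{static}. By elliptic regularity it is smooth and tends to $1$. The strong maximum principle gives $\phi>0$, and so $\inf\phi>0$.

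Equation \eqref{static} can be written $[-\frac12\Delta+\phi(\phi+1)](\phi-1)=-V\phi$. Outside a large ball $\phi(\phi+1)\ge3/2$, so comparison with $\pm Ce^{-\nu|\xv|}$ bounds $\phi-1$. Interior elliptic estimates give the same decay for its derivatives.

\subsection{Linear dynamics and energy balance}

Fix $0<\delta\le\min(\nu/2,\inf\phi)$. In case (a) require also $2\delta v\le\Gamma_0:=\Gamma/\sup\phi$. For $K\ge1/\delta$,
\begin{equation}\label{mprop}
e^{-2\delta|\xv|}\le m\le1,\qquad|\nabla m|\le2\delta m .
\end{equation}
The functions $m$, $V$, $\phi-1$ and each of their derivatives are $O(m)$, uniformly in $K$. On functions of $\xv$ we have $\partial_t=-\dot\Xv\cdot\nabla$. Until $K$ is fixed, $c$ and $C$ denote positive constants independent of $K$. They depend on the trajectory only through $v$.

Put $u=1+z$ with $z=a+ib$. The linearisation of \eqref{u} is
\begin{equation}\label{lin}
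\partial_ta=Lb-(2\kappa+\Gamma_\phi)a,\qquad
\partial_tb=-La-2\rho a-\Gamma_\phi b .
\end{equation}
For large fixed $K$ we shall construct a time-dependent quadratic form $\mathcal L$, uniformly equivalent to $\|z\|_{H^1}^2$, such that
\begin{equation}\label{lyap}
\dot{\mathcal L}\le-c_KD(z),\qquad
D(z)=\int\big[a^2+|\nabla z|^2+(m+\Gamma)b^2\big],\qquad c_K>0 .
\end{equation}

Let $A=a^2+|\nabla a|^2$, $J=(4-\Delta)^{-1}$ and $q=Jb$. Define
\begin{align*}
&\beta=b,&&B=b^2,&&w_0=m+K^{-1}&&\text{in case (a)},\\
&\beta=-\Delta q,&&B=|\Delta q|^2+4|\nabla q|^2,&&w_0=m&&\text{in case (b)}.
\end{align*}
With a bounded weight $w\ge m$ to be specified, set
\[
E=\int\rho\big(\tfrac12|\nabla a|^2+\tfrac12|\nabla b|^2+2\rho a^2\big),\qquad
S=-\int ma\beta,\qquad N=\int w(a^2+B).
\]
We prove that, for large $K$, solutions of \eqref{lin} satisfy
\begin{align}
\dot E&\le-c\int(Km+1)A-c\,\Gamma\int|\nabla b|^2+C_1\int m(|\nabla b|^2+B),\label{E}\\
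\dot S&\le-\frac14\int m|\nabla b|^2+C\int m(A+B)+2\int m\kappa|a\beta|,\label{S}\\
\dot N&\le-c\int w_0B-3\int w\kappa a^2+C\int(m+K^{-1})A+\frac CK\int m|\nabla b|^2 ,\label{N}
\end{align}
where $C_1$ is also independent of $K$.

We begin with \eqref{E}. Since $\int\rho\,y_1Ly_2=\frac12\int\rho\nabla y_1\cdot\nabla y_2$, the undamped terms of \eqref{lin} cancel in $\dot E$. With $\sigma=2\kappa+\Gamma_\phi$ there remains
\begin{align*}
\dot E={}&\int\partial_t\rho\,\big(\tfrac12|\nabla z|^2+4\rho a^2\big)
-\int\rho\big[\sigma(|\nabla a|^2+4\rho a^2)+a\nabla\sigma\cdot\nabla a\big]\\
&-\int\rho\big[\Gamma_\phi|\nabla b|^2+b\nabla\Gamma_\phi\cdot\nabla b\big].
\end{align*}
Here $\sigma\ge2Km+c$ and $\nabla\sigma=2K\nabla m+O(m)$. As $\delta^2\le\rho$,
\[
2K|a\nabla m\cdot\nabla a|\le Km\big(|\nabla a|^2+4\rho a^2\big).
\]
The other error terms are at most $C\int m(A+|\nabla b|^2+B)$; the one containing $\nabla\Gamma_\phi$ occurs only in case (a). For large $K$ the term $C\int mA$ is absorbed, which proves \eqref{E}.

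For \eqref{S} we use in both cases the identity
\begin{equation}\label{ibp}
\int my_1Ly_2=\frac12\int m\nabla y_1\cdot\nabla y_2+\int y_1\big(\tfrac12\nabla m-m\gv\big)\cdot\nabla y_2 .
\end{equation}

\subsection{Resonantly driven background}

In case (a), Eq.~\eqref{lin} gives
\[
\dot S=-\int mbLb+\int maLa+2\int m\kappa ab+\int\big[2m\rho a^2+(2m\Gamma_\phi-\partial_tm)ab\big].
\]
By \eqref{ibp} and Young's inequality the first term is at most $-\frac14\int m|\nabla b|^2+C\int mb^2$, and the second is at most $C\int mA$. This proves \eqref{S}.

Take $w=m+K^{-1}$, so that $|\partial_tw|\le\Gamma_0w$. The field $\mathbf Y=\nabla w-2w\gv$ satisfies $|\mathbf Y|+|\nabla\cdot\mathbf Y|\le Cw$, and
\[
2\int w(aLb-bLa)=\int\mathbf Y\cdot(a\nabla b-b\nabla a)
=-\int b\,(2\mathbf Y\cdot\nabla a+a\nabla\cdot\mathbf Y).
\]
The only other mixed term in $\dot N$ is $-4\int w\rho ab$. Since $\Gamma_\phi\ge\Gamma_0$,
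\[
\dot N\le-\Gamma_0\int wb^2-4\int w\kappa a^2+C\int w|b|\sqrt A .
\]
Young's inequality gives \eqref{N}.

\subsection{Non-resonantly driven background}

In case (b) the second equation of \eqref{lin} becomes
\begin{equation}\label{q}
\partial_tq=-\tfrac12a+JR,\qquad R=\gv\cdot\nabla a+2(1-\rho)a,\qquad|R|\le Cm\sqrt A .
\end{equation}
The kernels of $J$ and $\nabla J$ are integrable against $e^{|\xv|}$, and $\Delta J=4J-1$. By \eqref{mprop}, $m(\xv')/m(\xv)\le e^{|\xv-\xv'|}$. Young's convolution inequality therefore gives
\begin{equation}\label{JR}
\int m^{-1}\big(|\nabla JR|^2+|\Delta JR|^2\big)\le C\int m^{-1}R^2\le C\int mA .
\end{equation}
From \eqref{lin} and \eqref{q},
\[
\dot S=-\int m\beta Lb+2\int m\kappa a\beta-\int ma\big(\tfrac12\Delta a-\Delta JR\big)-\int(\partial_tm)a\beta .
\]
Since $\nabla\beta=\nabla b-4\nabla q$, Eq.~\eqref{ibp} bounds the first term by $-\frac14\int m|\nabla b|^2+C\int mB$. An integration by parts and \eqref{JR} bound the last two terms by $C\int m(A+B)$. This proves \eqref{S}.

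To define the weight, let
\[
h(x_1)=\int_{-\infty}^{x_1}\sech(\delta s)\,ds<\frac\pi\delta,\qquad n=\frac1K\sech\frac{x_1}K,
\]
\[
w=1+h(x_1)\sech\frac{|\xv|}K+\frac{2\pi}\delta\int_{-\infty}^{x_1/K}\sech s\,ds .
\]
Because $|\nabla\sech(|\xv|/K)|\le n$ and $|\Delta\sech(|\xv|/K)|\le Cn$, we have
\begin{equation}\label{w}
1\le w\le C,\qquad\partial_1w\ge m+n,\qquad|\nabla w|+|\Delta w|\le C(m+n).
\end{equation}
Now
\[
\dot N=-v\int(\partial_1w)(a^2+B)-4\int w\kappa a^2+I_1+I_2+I_3,
\]
where, using $\Delta b=4\Delta q-\Delta^2q$ and integrating by parts,
\begin{align*}
I_1&=-\int w\big(a\Delta b+\Delta q\,\Delta a+4\nabla q\cdot\nabla a\big)
=\int\big[4a\nabla w\cdot\nabla q+\Delta q\,(2\nabla w\cdot\nabla a+a\Delta w)\big],\\
I_2&=2\int w\big(\Delta q\,\Delta JR+4\nabla q\cdot\nabla JR\big),\qquad
I_3=-2\int wa\,\gv\cdot\nabla b .
\end{align*}
By \eqref{JR}, \eqref{w} and $\kappa\ge Km$,
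\[
|I_1|+|I_2|\le\frac v2\int(m+n)B+C\int(m+n)A,\qquad
|I_3|\le\int w\kappa a^2+\frac CK\int m|\nabla b|^2 .
\]
Since $n\le K^{-1}$, this proves \eqref{N}.

\subsection{The Lyapunov functional}

In both cases put
\[
\mathcal L_0=E+\alpha S+K^{3/4}N,\qquad\alpha=4(C_1+2).
\]
As $|S|\le N/2$, this form is equivalent to $E+K^{3/4}N$ for large $K$. Since $\kappa\le CK$, $m\le w$ and $\beta^2\le B$,
\[
2\alpha m\kappa|a\beta|\le K^{3/4}w\kappa a^2+CK^{1/4}mB .
\]
Adding \eqref{E}--\eqref{N} with these coefficients yields
\begin{align}
\dot{\mathcal L}_0\le{}&-(c-CK^{-1/4})\int(Km+1)A-(2-CK^{-1/4})\int m|\nabla b|^2\nonumber\\
&-(cK^{3/4}-CK^{1/4})\int w_0B-c\,\Gamma\int|\nabla b|^2 .\label{L0}
\end{align}
All three brackets are positive once $K\ge K_0$, for a suitable $K_0$. We fix such a $K$, and from now on constants may depend on it. In case (a), $\mathcal L=\mathcal L_0$ has the required properties.

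In case (b), $\mathcal L_0$ is equivalent to $\|a\|_{H^1}^2+\|\nabla b\|^2$, because $\int B\le C\|\nabla b\|^2$. It remains to control $b$ itself. For $p=b-a/\gamma$ the terms $2\rho a$ cancel, and
\[
\partial_tp=\frac1{2\gamma}\Delta p+\frac{1+\gamma^{-2}}2\Delta a+R_1,\qquad
R_1=\gv\cdot\nabla a+\frac{\gv\cdot\nabla b+2Kma}\gamma .
\]
Let $\omega=h(x_1)+1/(\gamma v)$, so that $m\le\omega'\le\gamma v\omega$. Then $T=\int\omega p^2$ satisfies
\[
\dot T=-v\int\omega'p^2-\frac1\gamma\int\big(\omega|\nabla p|^2+\omega'p\,\partial_1p\big)
-(1+\gamma^{-2})\int\nabla(\omega p)\cdot\nabla a+2\int\omega pR_1 .
\]
We have $\gamma^{-1}\omega'|p\,\partial_1p|\le\frac v2\omega'p^2+\frac1{2\gamma}\omega|\nabla p|^2$ and $|R_1|\le Cm(\sqrt A+|\nabla b|)$. Young's inequality then gives
\[
\dot T\le-c\int(mp^2+|\nabla p|^2)+C\int(A+m|\nabla b|^2).
\]
By \eqref{L0}, for small $\eta>0$ the form $\mathcal L=\mathcal L_0+\eta T$ satisfies \eqref{lyap}. It is equivalent to $\|z\|_{H^1}^2$.

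If a source $Q$ is added to $\partial_tz$ in \eqref{lin}, then $\dot{\mathcal L}$ acquires a term bilinear in $z$ and $Q$. This term is bounded by either of
\begin{equation}\label{source}
C\|z\|_{H^1}\|Q\|_{H^1},\qquad C\|z\|_{H^2}\|Q\| .
\end{equation}
For the second bound, integrate by parts in $E$ and note that $S$, $N$ and $T$ are bounded forms on $L^2$.

\subsection{Nonlinear dynamics}

The exact equation for $f$ has the form
\begin{equation}\label{f}
\partial_tf=\tfrac i2\Delta f+\mathcal Mf+\mathcal N(f).
\end{equation}
Here $\mathcal M$ is a real-linear multiplication operator, and $\mathcal N$ consists of quadratic and cubic monomials in $f$ and $\bar f$. Their coefficients are bounded, with spatial derivatives that are $O(m)$. Since $H^2$ is an algebra for $d\le3$, Eq.~\eqref{f} is locally well posed in $H^2$, and solutions continue as long as this norm stays bounded. The following computations are made for smooth data and extend by approximation.

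Suppose $\|f\|_{H^2}$ is small, so that $|u-1|\le1/2$. Define
\[
z=u-1\ \text{ in case (a)},\qquad z=\ln u\ \text{ in case (b)},\qquad
\zeta_j=\frac{\partial_jf}\phi,\qquad\mathcal D=D(z)+\sum_{j=1}^dD(\zeta_j).
\]
Pointwise, $|z|$ is comparable to $|f|$, and $|\nabla z|$ to $|\nabla u|$. As the derivatives of $\phi$ are $O(m)$,
\begin{equation}\label{compare}
\|\nabla f\|^2+\int m|f|^2\le CD(z),\qquad
\|\nabla f\|_{H^1}^2+\|\nabla u\|_{H^1}^2\le C\mathcal D .
\end{equation}

The function $z=a+ib$ solves \eqref{lin} with a source $Q$. In case (a), $|Q|\le C|z|^2$ and $D(z)\ge c\|z\|_{H^1}^2$. In case (b), Eq.~\eqref{u} gives
\[
Q=\tfrac i2\nabla z\cdot\nabla z-(\kappa+i\rho)(e^{2a}-1-2a),
\]
which contains no undifferentiated $b$. In both cases the embedding $H^1\subset L^4$ and \eqref{compare} give $\|Q\|\le C\mathcal D$. The second bound in \eqref{source} yields
\begin{equation}\label{low}
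\frac d{dt}\mathcal L(z)\le-cD(z)+C\|f\|_{H^2}\mathcal D .
\end{equation}

Under division by $\phi$, the linear part of \eqref{f} becomes \eqref{lin}. Differentiating \eqref{f} thus shows that $\zeta_j$ solves \eqref{lin} with source $Q_j=\phi^{-1}[(\partial_j\mathcal M)f+\partial_j\mathcal N(f)]$. By \eqref{compare} and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$,
\[
\|Q_j\|_{H^1}\le CD(z)^{1/2}+C\|f\|_{H^2}\mathcal D^{1/2},\qquad
\|\zeta_j\|_{H^1}^2\le C\big[D(\zeta_j)+D(z)\big].
\]
The first bound in \eqref{source} yields
\begin{equation}\label{high}
\frac d{dt}\mathcal L(\zeta_j)\le-cD(\zeta_j)+CD(z)+C\|f\|_{H^2}\mathcal D .
\end{equation}

For small $\eta'>0$, the quantity $G=\mathcal L(z)+\eta'\sum_j\mathcal L(\zeta_j)$ is comparable to $\|f\|_{H^2}^2$. By \eqref{low} and \eqref{high},
\begin{equation}\label{G}
\dot G\le-\big(c-C\sqrt G\big)\mathcal D .
\end{equation}
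If $G(0)$ is small, then $G$ never increases, the solution is global, and $\int_0^\infty\mathcal D\,dt<\infty$.

In case (a), $\mathcal D\ge cG$, which proves \eqref{resa}. In case (b), $\|\nabla f\|^2$ is integrable in time. Its time derivative is at most $2\|\Delta f\|\|\partial_tf\|$ in modulus and hence bounded, so $\|\nabla f\|\to0$. Interpolation with the $H^2$ bound gives $\sup|f|\to0$, which proves \eqref{resb}. Finally, $|\F|\le C\sup|f|$ by \eqref{force}.

\subsection{Weak impurities and prescribed forces}

In case (a), dropping $\mathcal N$ from the argument above shows that the linear propagator of \eqref{f} decays exponentially in $H^2$. By Duhamel's formula and Gronwall's inequality, such decay survives any change of $\mathcal M$ that is uniformly small together with two spatial derivatives. It also implies \eqref{resa} for small data, since $\|\mathcal N(f)\|_{H^2}\le C\|f\|_{H^2}^2$. We apply this observation twice.

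First take $V=0$ and $K=0$, with $\Gamma>0$. Then $\dot E\le-c\int(A+|\nabla b|^2)$ and $\frac d{dt}\|z\|^2\le-\Gamma\|b\|^2+C\|a\|^2$. Hence $E+\eta\|z\|^2$ decays exponentially for small $\eta$. The coefficients are constant, so the $H^2$ norm decays as well. For $V=\epsilon V_0$, the maximum principle gives $\sup|\phi^2-1|\le\sup|V|$, and elliptic estimates make the derivatives of $\phi$ of order $\epsilon$. The change in $\mathcal M$ is therefore small, and \eqref{resa} holds with $K=0$.

Next consider \eqref{bern}. Its linearisation in $\phi_\theta$ at $\theta=0$ is
\[
H=-\tfrac12\Delta+3\phi^2-1+V=\phi L\phi^{-1}+2\phi^2\ge2\inf\phi^2>0 .
\]
Let $\theta$ range over a finite-dimensional space of smooth compactly supported functions. For small $\theta$, the implicit function theorem gives a positive solution $\phi_\theta\in1+H^6$ that depends smoothly on $\theta$. It approaches $1$ exponentially, by the same comparison as for $\phi$. Its first variation satisfies $H\delta\phi=\phi\,\vv\cdot\nabla\theta-\Gamma\theta$, while differentiating \eqref{static} gives $H\nabla\phi=-\phi\nabla V$. Thus
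\[
\delta\F=2\int\phi\,\delta\phi\,\nabla V=-2\int(\phi\,\vv\cdot\nabla\theta-\Gamma\theta)\nabla\phi,
\]
which is \eqref{dF} after an integration by parts.

Suppose that $\ev\cdot\delta\F=0$ for some unit vector $\ev$ and all compactly supported $\theta$. Then $\vv\cdot\nabla\phi^2+2\Gamma(\phi-1)$ is constant along $\ev$. It decays at infinity, so it vanishes. Multiply it by $\phi-1$ and integrate. The first term is a total derivative, so $\Gamma\|\phi-1\|^2=0$. This forces $V\equiv0$, contrary to assumption.

There are therefore phases $\theta_1,\dots,\theta_d$ whose values of $\delta\F$ form a basis of $\mathbb R^d$. By the inverse function theorem, $\F$ maps a neighbourhood of zero in their span onto a neighbourhood of zero in $\mathbb R^d$. For small $\F$, the linearisation about $\phi_\theta e^{i\theta}$ with the pump \eqref{pumptheta} differs from that in \eqref{f} by a small change of $\mathcal M$. These solutions are therefore exponentially stable.

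\end{document}
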